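\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\m}{{\bf m}}
\newcommand{\nil}{{\bf n}}
\newcommand{\longto}{\longrightarrow}

\title[Existence of the Hilbert-Kunz density function]
{A short proof of the existence of the Hilbert-Kunz density function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a finitely generated graded module over a standard graded ring of
characteristic $p$ and dimension at least $2$, and let $I$ be a homogeneous
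ideal of finite colength. Trivedi proved that the rescaled Hilbert functions of
the modules $M/I^{[p^n]}M$ converge uniformly to a continuous function, whose
integral is the Hilbert-Kunz multiplicity.

We prove this theorem in full using only associated primes and Hilbert
polynomials. The cohomological estimates of the earlier proofs are replaced by
the fact that the number of generators of $I^{[p^n]}$ is bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian standard graded ring of dimension $d$ over a field
$k=R_0$ of characteristic $p>0$. Let $I$ be a homogeneous ideal of finite
colength and $M$ a finitely generated nonnegatively graded $R$-module. We always
write $q=p^n$, and $I^{[q]}$ is the ideal generated by the $q$-th powers of the
elements of $I$. The Hilbert-Kunz multiplicity of the pair $(M,I)$ is the limit
$$e_{HK}(M,I)=\lim_{n\to\infty}\frac{\ell(M/I^{[q]}M)}{q^d},$$
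which exists by a theorem of Monsky \cite{M}.

Trivedi \cite{T} refined this invariant by keeping track of degrees. Let
$g_n=g_n(M):\R\longto\R$ be the function with
$$g_n(m/q)=\frac{1}{q^{d-1}}\,\ell(M/I^{[q]}M)_m\qquad\mbox{for all } m\in\Z,$$
which is linear on each interval $[m/q,(m+1)/q]$. Let
$f_n(x)=g_n(\lfloor xq\rfloor/q)$ be the corresponding step function. Our
purpose is to give a short proof of the following result, which is
\cite[Theorem~1.1]{T}.

\begin{thm}\label{t1}
Let $d\geq 2$. The continuous piecewise linear functions $g_n$ are supported in
a common compact interval and converge uniformly. Their limit $f$ is continuous
and compactly supported, and
$$e_{HK}(M,I)=\int_{\R}f(x)\,dx.$$
Moreover there is a constant $C$ such that, for all $n\geq 0$ and $x,y\in\R$,
$$|g_n(x)-f(x)|\leq C/q,\qquad |f_n(x)-f(x)|\leq C/q,\qquad
|f(x)-f(y)|\leq C|x-y|.$$
\end{thm}

The function $f$ is the {\it Hilbert-Kunz density function} $HKd(M,I)$. The last
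three inequalities also follow from the estimates in \cite{T}, where $k$ is
assumed perfect.

The proof in \cite{T} takes place on ${\rm Proj}~R$. It bounds $H^0$ and $H^1$
of twisted Frobenius pullbacks of the syzygy bundle of $I$, by induction on
hyperplane sections, and it treats $x<1$ and $x\geq 1$ separately. Trivedi and
Watanabe \cite{TW} later gave a simpler proof when $R$ is a domain, not
necessarily standard graded. They pass to the normalization, apply Demazure's
description of normal graded rings by ${\mathbb Q}$-divisors, and again estimate
the cohomology of syzygy sheaves.

There are two related constructions. Mukhopadhyay \cite{Mu} obtains the Fourier
transform of $f$ as a limit of entire functions, independently of \cite{T}.
Meng and Mukhopadhyay \cite{MM} obtain density functions for local rings by
differentiating an auxiliary function. Their convexity method gives convergence
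outside a countable set in general, and in the graded case they identify the
derivative with $f$.

The proof below uses no sheaves, no homological algebra and no normalization.
It does not assume Monsky's theorem either. It rests on one estimate,
Lemma~\ref{l2}: if $N\longto M$ has cokernel $L$, then the cokernel of
$I^{[q]}N\longto I^{[q]}M$ is a quotient of a {\it fixed number} of shifted
copies of $L$. Hence a map whose kernel and cokernel have dimension $<d$ changes
$g_n$ by $O(1/q)$. Applied to multiplication by a linear form, this bounds the
slopes of the $g_n$. Applied to a direct sum of cyclic submodules of a Frobenius
pushforward, it gives convergence.

The overall plan is Monsky's (see \cite{M} and \cite[Section~3]{Hu}): compare
modules which agree at the primes of maximal dimension, remove nilpotents by
Frobenius, and sum a geometric series. Trivedi carries out this plan for
sheaves, and Lemmas~\ref{l1}, \ref{l2} and~\ref{l3} below have counterparts in
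\cite{T}. The injective case of Lemma~\ref{l2} is proved by the snake lemma in
\cite[Lemma~4.2]{TW}, where it serves to extend the theorem from normal domains,
after the cohomological work has been done. Our contribution is to show that
this elementary estimate makes all of that work unnecessary, for arbitrary $R$
and $M$.

Section~2 contains the proof. At its end we note that the same lemmas give the
additivity of $HKd$ and the existence theorem of \cite{TW}. Section~3 has two
examples.

\section{The existence theorem}

From now on $d\geq 2$. A {\it module} is a finitely generated nonnegatively
graded $R$-module, and maps preserve degrees. Extending $k$ changes neither $d$
nor the functions $g_n$, so we assume that $k$ is algebraically closed.

We use two standard facts. A module of dimension $s$ has a Hilbert polynomial of
degree $s-1$ \cite[Theorem~4.1.3]{BH}. Each associated prime of a module is
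homogeneous, and is the annihilator of a homogeneous element
\cite[Lemma~1.5.6]{BH}.

\begin{notations}\label{n1}
Constants, including those in $O(\cdot)$, never depend on $n$, $m$ or $x$.
\begin{enumerate}
\item We fix homogeneous generators $h_1,\ldots,h_\mu$ of $I$, of degrees
$d_1,\ldots,d_\mu$. Thus $I^{[q]}=(h_1^q,\ldots,h_\mu^q)$.
\item We write $\m$ for the graded maximal ideal, $\nil$ for the nilradical, and
$\Lambda$ for the set of primes $P$ with $\dim R/P=d$. These are minimal primes,
so they are homogeneous and finite in number.
\item A module $T$ is {\it small} if $\dim T<d$. Since $d\geq 2$, the Hilbert
polynomial of a small module $T$ gives, for each fixed $b>0$,
\begin{equation}\label{e1}
\max_{m\leq bq}\ell(T_m)=O(q^{d-2}).
\end{equation}
\item For sequences of functions on $\R$, we write $u_n\sim v_n$ if
$\sup_x|u_n(x)-v_n(x)|=O(1/q)$.
\end{enumerate}
\end{notations}

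\begin{lemma}\label{l1}
For each module $M$ there is an integer $b>0$ such that $(M/I^{[q]}M)_m=0$
whenever $m\geq bq$. In particular every $g_n(M)$ is supported in $[-1,b]$.
\end{lemma}

\begin{proof}
Choose $a,l\geq 1$ such that $\m^a\subseteq I$ and $M$ is generated in degrees
$\leq l$. For $m\geq (a\mu+l)q$ we have
$M_m\subseteq \m^{a\mu q}M\subseteq I^{\mu q}M\subseteq I^{[q]}M$.
\end{proof}

The next lemma is the estimate on which everything else depends.

\begin{lemma}\label{l2}
If a map $N\longto M$ has small kernel $K$ and small cokernel $L$, then
$g_n(N)\sim g_n(M)$.
\end{lemma}

\begin{proof}
Let $K'$ and $L'$ be the kernel and cokernel of the restricted map
$I^{[q]}N\longto I^{[q]}M$. Counting dimensions in degree $m$ for both maps and
subtracting, we get
$$\ell(M/I^{[q]}M)_m-\ell(N/I^{[q]}N)_m
=\ell(L_m)-\ell(K_m)-\ell(L'_m)+\ell(K'_m).$$
Now $K'\subseteq K$, and $(v_i)_i\mapsto\sum_i h_i^qv_i$ induces a surjection
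$$\bigoplus_{i=1}^{\mu}L(-qd_i)\longto L'.$$
Take $b$ as in Lemma~\ref{l1} for both $M$ and $N$. For $m\leq bq$, each of the
four terms on the right is $O(q^{d-2})$, by (\ref{e1}) for $K$ and $L$. For
$m>bq$ the left side is zero. Dividing by $q^{d-1}$ gives the required bound at
the points $m/q$, and hence everywhere by linear interpolation.
\end{proof}

\begin{lemma}\label{l3}
For each module $M$ there is a constant $C$ such that
$$|g_n(M)(x)-g_n(M)(y)|\leq C|x-y|\qquad\mbox{for all } n,\ x,\ y.$$
In particular $g_n(M(-a))\sim g_n(M)$ for each fixed $a\geq 0$.
\end{lemma}

\begin{proof}
Note that $g_n(M(-a))(x)=g_n(M)(x-a/q)$. As $k$ is infinite, some $z\in R_1$
lies in no prime of $\Lambda$. The kernel and cokernel of $z:M(-1)\longto M$ are
killed by $z$, so they are small. By Lemma~\ref{l2}, the values of $g_n(M)$ at
$(m-1)/q$ and $m/q$ differ by at most $C/q$. So all the slopes of $g_n(M)$ lie
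in $[-C,C]$.
\end{proof}

\begin{lemma}\label{l4}
If $\nil M=0$, then $M$ has a graded submodule
$$N\simeq\bigoplus_{j=1}^{s}(R/P_j)(-a_j),\qquad
s\geq 0,\quad P_j\in\Lambda,\quad a_j\geq 0,$$
such that $M/N$ is small. Consequently $g_n(M)\sim\sum_j g_n(R/P_j)$.
\end{lemma}

\begin{proof}
Let $N$ be maximal among the graded submodules of the displayed form. If $M/N$
is not small, some $P\in\Lambda$ lies in its support. Being minimal, $P$ is
associated to $M/N$, so $P=(N:v)$ for a homogeneous $v\in M$.

Choose a homogeneous $c\notin P$ lying in all the other minimal primes of $R$.
Then $cP\subseteq\nil$, so $P$ kills $cv$. On the other hand, if $rcv\in N$ then
$rc\in P$, so $r\in P$. Thus $Rcv$ is a shifted copy of $R/P$ which meets $N$ in
zero, contradicting the maximality of $N$. The last assertion follows from
Lemmas~\ref{l2} and~\ref{l3}.
\end{proof}

\begin{defn}\label{d1}
For $e\geq 0$, let $M^{(e)}$ be the graded $R$-module given by
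$$(M^{(e)})_m=M_{mp^e},\qquad r\cdot v=r^{p^e}v.$$
Since $k$ is perfect, this twisted action does not change dimensions over $k$,
and $R$ is finite over the subring $R^{p^e}$. So $M$ is finite over $R^{p^e}$,
and its direct summand $M^{(e)}$ is finitely generated.
\end{defn}

\begin{lemma}\label{l5}
For each fixed $e$, we have $g_{n+e}(M)\sim p^{-e(d-1)}g_n(M^{(e)})$.
\end{lemma}

\begin{proof}
The degree $m$ part of $I^{[q]}\cdot M^{(e)}$ is
$$\sum_i h_i^{qp^e}M_{(m-qd_i)p^e}=(I^{[qp^e]}M)_{mp^e}.$$
Hence the two functions are equal at every point $m/q$. By Lemma~\ref{l3} their
slopes are bounded independently of $n$, so they differ by $O(1/q)$ everywhere.
\end{proof}

\begin{prop}\label{p1}
For each module $M$ there is a bounded function $f$ with $g_n(M)\sim f$.
\end{prop}

\begin{proof}
(A) Suppose that $M=D=R/P$, with $P\in\Lambda$. Then $D^{(1)}$ is killed by
$P\supseteq\nil$. So Lemma~\ref{l4} applies to $D^{(1)}$, and each $P_j$
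contains $P$ and hence equals $P$. Therefore
$$\ell(D_{pm})=\sum_{j=1}^s\ell(D_{m-a_j})+O(m^{d-2})\qquad\mbox{as }
m\to\infty.$$
The Hilbert polynomial of $D$ has degree $d-1$, and comparing leading
coefficients gives $s=p^{d-1}$. By Lemmas~\ref{l5} and~\ref{l4},
$$g_{n+1}(D)\sim p^{-(d-1)}g_n(D^{(1)})\sim g_n(D).$$
Since $\sum_{i\geq n}p^{-i}\leq 2/q$, the sequence $g_n(D)$ converges uniformly
to a bounded function $f_P$, and $g_n(D)\sim f_P$.

\vspace{5pt}
\noindent(B) For an arbitrary $M$, fix $e$ with $\nil^{p^e}=0$. Then $\nil$
kills $M^{(e)}$, and Lemma~\ref{l4} provides primes $P_1,\ldots,P_s\in\Lambda$
for this module. By Lemmas~\ref{l5} and~\ref{l4} and part (A),
\begin{equation}\label{e2}
g_{n+e}(M)\sim p^{-e(d-1)}\sum_j g_n(R/P_j)\sim p^{-e(d-1)}\sum_j f_{P_j}=:f.
\end{equation}
As $e$ is fixed, this gives $g_n(M)\sim f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Proposition~\ref{p1} we have $g_n\sim f$. By Lemma~\ref{l1} the $g_n$, and
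hence $f$, are supported in $[-1,b]$. The Lipschitz bound of Lemma~\ref{l3}
passes to the limit $f$, and it also gives $f_n\sim g_n$. Finally, the trapezoid
rule is exact for $g_n$, so
$$\int_{\R}g_n(x)\,dx=\frac1q\sum_{m\in\Z}g_n(m/q)
=\frac{\ell(M/I^{[q]}M)}{q^d}.$$
By uniform convergence on $[-1,b]$, the left side tends to $\int_{\R}f(x)\,dx$.
Hence the limit $e_{HK}(M,I)$ exists and equals this integral.
\end{proof}

This completes the proof. Formula (\ref{e2}) also yields the additive property
\cite[Proposition~2.14]{T}.

\begin{prop}\label{p2}
Over any field $k$ of characteristic $p$, the function $HKd(-,I)$ is additive on
short exact sequences of modules, and
$$HKd(M,I)=\sum_{P\in\Lambda}\ell(M_P)\,HKd(R/P,I).$$
\end{prop}

\begin{proof}
For the first assertion we may extend $k$ to its algebraic closure. Localizing
Lemma~\ref{l4} at $P\in\Lambda$ shows that $f_P$ occurs in (\ref{e2}) exactly
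$\ell((M^{(e)})_P)$ times. This number is additive, since $M\mapsto M^{(e)}$ is
exact and $e$ does not depend on $M$.

For the second, take a graded prime filtration of $M$ over the original field.
Shifts do not affect $HKd$ by Lemma~\ref{l3}, and small factors contribute zero
by Lemma~\ref{l2}. Each $R/P$ with $P\in\Lambda$ occurs $\ell(M_P)$ times.
\end{proof}

\begin{rmk}\label{r1}
The argument also proves Theorem~\ref{t1} in the setting of \cite{TW}. There $R$
is an $\N$-graded domain of dimension $d\geq 2$, finitely generated over a
perfect field $k=R_0$. After regrading as in \cite{TW}, the degrees of the
nonzero forms of $R$ have greatest common divisor $1$. We do not extend $k$, and
we make three changes.
\begin{enumerate}
\item In Lemma~\ref{l1}, multiply $b$ by the largest degree of a generator
of $\m$.
\item In Lemma~\ref{l3}, use nonzero forms $z$ and $z'$ of consecutive degrees
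$a$ and $a+1$. Lemma~\ref{l2} gives $g_n(M(-a))\sim g_n(M)\sim g_n(M(-a-1))$,
which bounds the slopes as before.
\item Use Hilbert quasi-polynomials \cite[Section~4.4]{BH} in place of Hilbert
polynomials. Then (\ref{e1}) still holds. As $R/zR$ and $R/z'R$ are small, we
get $\ell(R_{m+1})-\ell(R_m)=O(m^{d-2})$. So the periodic coefficient of
$m^{d-1}$ in $\ell(R_m)$ is a positive constant, which is all that
Proposition~\ref{p1}~(A) needs.
\end{enumerate}
\end{rmk}

\section{Examples}

\subsection{The projective line}

\begin{ex}\label{ex1}
Let $M=R=k[X,Y]$ and $I=(X,Y)$. Counting monomials gives
$\ell(R/I^{[q]})_m=\max\{0,\,q-|m+1-q|\}$. Hence
$$f(x)=\max\{0,\,1-|x-1|\}\qquad\mbox{and}\qquad g_n(x)=f(x+1/q).$$
So $\sup_x|g_n(x)-f(x)|=1/q$. The rate in Theorem~\ref{t1} is therefore sharp,
and the Lipschitz function $f$ need not be differentiable.
\end{ex}

\subsection{A double line}

\begin{ex}\label{ex2}
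Let $M=R=k[X,Y,Z]/(Z^2)$ and $I=\m$, so that $\Lambda=\{(Z)\}$. The conclusion
of Lemma~\ref{l4} fails for $R$ itself: a submodule killed by $Z$ lies in $ZR$,
and $R/ZR$ is not small. This is why part (B) of Proposition~\ref{p1} first
passes to $M^{(e)}$.

Here $R^{(1)}$ is a free module over $R/(Z)=k[X,Y]$. A basis consists of the
$2p$ monomials $X^iY^jZ^t$ with $0\leq i,j<p$, $\,t\in\{0,1\}$ and
$p\mid i+j+t$. By (\ref{e2}),
$$HKd(R,\m)=p^{-1}\cdot 2p\cdot f=2f,$$
with $f$ as in Example~\ref{ex1}, and so $e_{HK}(R,\m)=2$.
\end{ex}

\end{document}
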